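\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{recall}[theorem]{Recall}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
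\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}

\title{The Hodge-to-de Rham differentials can have arbitrary ranks\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng recently proved that each differential of the Hodge-to-de Rham spectral sequence, unless it vanishes for a trivial reason, is non-zero on some smooth projective variety in characteristic $p$. We determine which ranks all the differentials can have simultaneously, in each dimension and over each field of characteristic $p$. The only constraints are the size of the Hodge diamond, the constancy of global functions, and Serre duality. The proof first solves the problem for varieties with a normal crossing boundary, and then removes the boundary by means of an inseparable quotient.
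\end{abstract}

\section{Introduction}

\subsection{Complex geometry background}
The Fr\"olicher spectral sequence of a compact K\"ahler manifold has no non-zero differentials. Without the K\"ahler condition, Bigalke and Rollenske \cite{BR14} found nilmanifolds with differentials on arbitrarily late pages. A finer problem is to describe the relations among such invariants in a fixed dimension; see Stelzig's survey \cite{Ste25}. This paper concerns the ranks of the differentials in the algebraic setting.

\subsection{Background and results in positive characteristic}
For a smooth projective variety $X$ in characteristic $p>0$, consider
\[
E_1^{i,j}=H^j(X,\Omega^i_X)\Longrightarrow H^{i+j}_{\dR}(X),\qquad
d_n^{i,j}\colon E_n^{i,j}\to E_n^{i+n,j-n+1}.
\]
Mumford \cite{Mum61} found surfaces with $d_1^{1,0}\neq0$, while Deligne and Illusie \cite{DI87} proved degeneration for $W_2$-liftable varieties of dimension at most $p$. Van Dobben de Bruyn \cite{vDdB21} determined the universal linear relations between Hodge and de Rham numbers. Answering a question of Petrov, Cheng proved the following.

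\begin{theorem}[Cheng \cite{Che26}]\label{cheng}
Let $n\geq1$, $i\geq0$, $j\geq n-1$ and $(i,j)\neq(0,0)$. Over every perfect field of characteristic $p$, some smooth projective variety has $d_n^{i,j}\neq0$.
\end{theorem}

Cheng's examples have dimension $i+j+1$. Neither the rank of $d_n^{i,j}$ nor the other differentials are controlled.

\begin{question}
Which collections of integers occur as the ranks of all the $d_n^{i,j}$ on a smooth projective variety of dimension $d$?
\end{question}

We give a complete answer.

\begin{theorem}[Main result]\label{main}
Let $k_0$ be a field of characteristic $p>0$, let $d\geq1$, and let $r_n^{i,j}$ be non-negative integers indexed by $n\geq1$ and $i,j\in\mathbb Z$. There is a smooth projective variety of dimension $d$ over $k_0$ with
\[
\operatorname{rank}d_n^{i,j}=r_n^{i,j}\qquad\text{for all }n,i,j
\]
if and only if
\begin{enumerate}
\item[\textup{(1)}] $r_n^{i,j}=0$ unless $0\leq i\leq d-n$ and $n-1\leq j\leq d$;
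\item[\textup{(2)}] $r_1^{0,0}=0$;
\item[\textup{(3)}] $r_n^{i,j}=r_n^{d-i-n,\,d-j+n-1}$.
\end{enumerate}
\end{theorem}

Thus the ranks with $i\geq 0$, $j\geq n-1$ and $1\leq i+j<d$ are free parameters, and they determine the rest. Taking one of them equal to $1$ and the others equal to $0$ gives the following sharp form of Theorem~\ref{cheng}.

\begin{corollary}
Let $n,i,j$ be as in Theorem~\ref{cheng}. The differential $d_n^{i,j}$ is non-zero on some smooth projective variety of dimension $d$ if and only if $d\geq\max(i+n,j)$ and $(n,i,j)\neq(1,d-1,d)$. In that case the variety can be chosen so that $d_n^{i,j}$ and its Serre dual have rank one and all other differentials vanish.
\end{corollary}

\begin{remark}
We do not prescribe the Hodge numbers, or the individual differentials of the conjugate spectral sequence.
\end{remark}

\subsection{Overview of the strategy}
Cheng applies the approximation theorem of Antieau--Bhatt--Mathew \cite{ABM21}, a descendant of the Godeaux--Serre construction \cite{Ser58}, to the classifying stack $BG$ of a finite group scheme. Below the middle degree, the resulting variety has the spectral sequence of $BG\times\PP^\infty$. So each differential is accompanied by its multiples by the hyperplane class, and usually by many other products. Our main task is to prevent these unwanted differentials. There are three steps.

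In Section~\ref{sec:blocks} we produce each desired differential, with rank exactly one, on a stack with a boundary divisor. It is designed to disappear when one passes to a certain \'etale cover and forgets the boundary.

In Section~\ref{sec:pairs} we introduce these differentials one total degree at a time. After each stage we cut the dimension down, which destroys the unwanted products. Logarithmic poles along a new boundary suppress the multiples by hyperplane classes and the Serre duals. The boundary is chosen so that its own spectral sequences degenerate.

In Section~\ref{sec:varieties} we remove the boundary by the following result.

\begin{theorem}[Theorem~\ref{realization}]
Let $Y$ be a smooth projective variety of dimension $d\geq 2$ over $\FF_p$, and let $D=D_1+\dots+D_r$ be a normal crossing divisor with each $D_a$ smooth. Suppose that the logarithmic spectral sequence of each $(D_a,D_{a+1}+\dots+D_r)$ degenerates. Then some smooth projective variety of dimension $d$ has the same ranks of $d_n^{i,j}$ as $(Y,D)$ for all $i+j<d$.
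\end{theorem}

\subsection{Construction idea and illustration}
Two small examples show the mechanisms.

\begin{example}
Let $E$ be a supersingular elliptic curve, and let $\pi\neq 0$ be an endomorphism of $E[p]$ that factors through $\alpha_p$. The automorphism $(x,y)\mapsto(x+\pi y,y)$ of $V=E[p]^2$ acts non-trivially on $H^1_{\dR}(BV)$, but trivially on its Hodge graded pieces. Hence $d_1^{0,1}\neq0$ for $B(V\rtimes\mathbb Z/p^N)$. On the \'etale cover of degree $p$ the action is trivial, and this differential is gone.
\end{example}

To get longer differentials we chain such automorphisms together. The chain is modelled on the zig-zags of \cite{BR14,Che26}, and we isolate it by torus weights as in \cite{ABM21,Che26}.

\begin{example}
Let $\alpha_p$ act on $\mathbb A^1$ by $x\mapsto x+x^p\zeta$, and let $\mu_\ell$ act by scaling, where $\ell$ is large and prime to $p$. The quotient stack has coarse space $\operatorname{Spec}k[y]$ with $y=x^{p\ell}$, and the logarithmic form $dy/y$ is regular on it. The stabilizer $\alpha_p$ at the origin contributes almost nothing in low degrees, because $\mu_\ell$ acts on its cohomology with small non-zero weights. So this stack replaces a logarithmic pole, at the cost of one class of bidegree $(1,1)$.
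\end{example}

\section*{Notation and conventions}
\begin{enumerate}
\item Varieties are geometrically integral. We work over $k=\overline{\FF}_p$, and call an object \emph{rational} if it comes with a model over $\FF_p$. Here finite groups are viewed as \'etale group schemes, Galois acts on $\FF_q\subset k$ and $W_N(\FF_q)$ in the usual way, and a power $Z^G$ is a Weil restriction. The inputs and outputs of our constructions are rational. Subgroups and components used inside proofs need not be.

\item A \emph{pair} $(Y,D)$ is a smooth Artin stack of finite type with a simple normal crossing divisor. We write $\cH(Y,D)$ for its Hodge-filtered logarithmic de Rham complex, defined by smooth descent as in \cite{Tot18,KP22}. It has graded pieces $R\Gamma(Y,\Lambda^i\LL)[-i]$, where the logarithmic cotangent complex $\LL$ has Tor-amplitude $[0,1]$. We omit $D$ when it is empty, and often keep the name of a divisor when restricting it. For an ordered sum $D=\sum D_a$, put $D_{>a}=\sum_{a'>a}D_{a'}$.

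\item For a filtered complex $\cM$, put $\Hdg^m(\cM)=\bigoplus_{i+j=m}E_1^{i,j}(\cM)$. Elements of $E_1^{i,j}$ have \emph{weight} $i$. The differential $d_n^{i,j}$ has \emph{type} $(n,i,j)$ and \emph{degree} $i+j$. We say that $\cM$ \emph{degenerates} if all its differentials vanish. We write $\cM\langle a\rangle$ for the shift of $\cM$ by the bidegree $(a,a)$.

\item If a finite group $G$ acts on $(Y,D)$ and $\cV$ is a filtered complex of $G$-modules, put
\[
\cH_G(Y,D;\cV)=R\Gamma\bigl(G,\cH(Y,D)\otimes\cV\bigr).
\]
For $\cV=k$ we omit $\cV$; this is the logarithmic de Rham complex of $[Y/G]$. A base point gives a splitting $\cH=k\oplus\widetilde\cH$.
\end{enumerate}

\section{Hodge-to-de Rham spectral sequences of pairs}

\begin{definition}[cf.~\cite{ABM21}]
A map of filtered complexes is an \emph{$e$-equivalence} if its cone has $\Hdg^m=0$ for $m<e$. Equivalently, it is bijective on $\Hdg^m$ for $m<e$ and injective for $m=e$.
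\end{definition}

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] An $e$-equivalence preserves the ranks of the differentials of degree $<e$.
\item[\textup{(2)}] The functor $R\Gamma(G,-)$ preserves $e$-equivalences. Tensoring with a filtered complex with $\Hdg^{<u}=0$ turns them into $(e+u)$-equivalences.
\item[\textup{(3)}] Let $\cM$ be a filtered complex of $G$-modules with $\Fil^i\cM\in\mathsf D^{\geq i}$, with $\Hdg^{<u}(\cM)=0$, and with no differentials of degree $u$. Then $\gr H^u(\cM)=\Hdg^u(\cM)$, and there is an equivariant $(u+1)$-equivalence $H^u(\cM)[-u]\to\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being bijective in degrees $<e$ and injective in degree $e$ passes from each page to the next, which gives (1). For (2), look at the cone. In (3), descending induction gives $\Fil^i\cM\in\mathsf D^{\geq u}$. The hypothesis says that $H^u(\Fil^i)\to H^u(\gr^i)$ is onto. Apply $\tau^{\leq u}$ to each $\Fil^i\cM$.
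\end{proof}

\begin{recall}\label{standard}
We use the K\"unneth formula and the following standard facts.
\begin{enumerate}
\item[(a)] If $D=D_1+D'$ with $D_1$ smooth, there is a residue triangle
\[
\cH(D_1,D')\langle1\rangle\to\cH(Y,D')\to\cH(Y,D).
\]
\item[(b)] Blowing up a closed stratum of $D$, and replacing $D$ by its reduced preimage, does not change $\cH(Y,D)$.
\item[(c)] For projective varieties with normal crossing boundary, degeneration passes from a base to a projective bundle over it. It also passes from a variety and a smooth centre transverse to the boundary to the blow-up. Indeed, the new Hodge cohomology is generated by pullbacks, Chern classes and Gysin images \cite{Gro85,RYYY}. These formulas are \'etale local on the base, so they persist with a transverse boundary.
\item[(d)] On a smooth projective variety of dimension $d$, the term $E_1^{d,d}$ survives. Serre duality therefore gives perfect pairings on every page, under which $d_n^{i,j}$ is adjoint to $\pm d_n^{d-i-n,d-j+n-1}$.
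\end{enumerate}
\end{recall}

\begin{lemma}\label{vanishing}
Let $Y$ be a smooth stack with a finite flat cover by a projective scheme $Z$ of pure dimension $e$, and let $L$ be a line bundle on $Y$ that is ample on $Z$. If $\cF$ is a perfect complex with Tor-amplitude in degrees $\geq0$, then $H^j(Y,\cF\otimes L^{-a})=0$ for $j<e$ and $a\gg0$.
\end{lemma}

\begin{proof}
The terms of the \v Cech nerve of $Z\to Y$ are projective and Cohen--Macaulay of pure dimension $e$, and $L$ is ample on them. Apply Serre duality and Serre vanishing to the first $e$ terms, and use descent.
\end{proof}

\begin{lemma}[Poonen]\label{bertini}
Let a closed subset of a projective space over $\FF_p$ be partitioned into finitely many smooth locally closed strata. There are rational hypersurfaces of arbitrarily large degree transverse to all the strata.
\end{lemma}

\begin{proof}
Consider the forms that vanish at no closed point of degree at most $c$. By \cite[Theorem~1.2]{Poo04}, those transverse to a given stratum have relative density tending to $1$ as $c\to\infty$.
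\end{proof}

\section{Examples from supersingular abelian varieties}

Fix a supersingular elliptic curve $E$ over $\FF_p$. On a smooth scheme, the flat cohomology of $\alpha_p$ is computed by $\cO\xrightarrow{F}\cO$, which is quasi-isomorphic to $(d\cO)[-1]$. So on a smooth stack $Y$, a class $w\in H^s(Y,\alpha_p)$ has images
\[
\bar w\in H^s(Y,\cO),\qquad \cl(w)\in H^s(\Fil^1\cH(Y)).
\]
For $\beta\in H^*(Y,\cO)$ we have $\cl(\beta\cup w)=\pm F(\beta)\cl(w)$, where $F\colon\cO\to\Omega^\bullet$ is the $p$-th power map.

\subsection{The pair $(A,C)$}

\begin{lemma}\label{gadget}
There are an abelian variety $A$, a smooth connected divisor $C\subset A$, and a class $w\in H^2(A,\alpha_p)$, all rational, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] The class $w$ is pulled back along the map $A\to BA[p]$ that classifies $[p]\colon A\to A$.
\item[\textup{(2)}] Both $\bar w$ and the image of $\cl(w)$ in $H^1(A,\Omega^1)$ are non-zero.
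\item[\textup{(3)}] We have $\Hdg^1(A,C)=\Hdg^1(A)$. In $H^2(\Fil^1\cH(A,C))$, the class $\cl(w)$ equals the class of a non-zero regular $2$-form $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a general embedding of $\alpha_p$, the surface $A'=(E\times E)/\alpha_p$ is not superspecial \cite{Oor75}. So Frobenius on $H^1(A',\cO)$ is nilpotent of rank one, and its kernel equals its image. Projection gives a map $A'\to E/\alpha_p\cong E$ with kernel $E$. Let $A$ be the Weil restriction of $A'$ from a finite field of definition to $\FF_p$, and let $A\to E$ be the sum of the conjugate projections. Its kernel $C$ is smooth and connected. Hence $\Hdg^1(E)\subset\Hdg^1(A)$, and $H^1(E,\cO)$ lies in the image of Frobenius on $H^1(A,\cO)$.

Choose rational classes $0\neq\alpha\in H^1(E,\alpha_p)$ and $\beta\in H^1(A,\cO)$ such that Frobenius takes $\beta$ to $\bar\alpha$. Put $w=\beta\cup\alpha$. Both factors are killed by $[p]^*$, which gives (1). Since Frobenius kills $\bar\alpha$ but not $\beta$, we have $\bar w\neq0$.

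Let $\eta=\cl(\alpha)$, a non-zero $1$-form on $E$, and lift $\bar\alpha$ to $\tilde\alpha\in H^1_{\dR}(E)$. Then $F(\beta)=\tilde\alpha+\eta'$ for a $1$-form $\eta'$ on $A$. We claim that $\eta'\notin k\eta$. Otherwise $F(\beta)$ lies in $H^1_{\dR}(E)$. It is killed by the Cartier map $H^1_{\dR}\to H^0(\Omega^1)$, so it lies in $F(H^1(E,\cO))$. As $E$ is supersingular, its image $\bar\alpha$ in $H^1(\cO)$ would then be zero.

Now $\pm\cl(w)=\tilde\alpha\eta+\eta'\wedge\eta$. The first term is a non-zero multiple of the class of $C$, and has non-zero image $\bar\alpha\eta$ in $H^1(A,\Omega^1)$. This proves (2), and the residue triangle gives (3) with $\sigma=\pm\eta'\wedge\eta$.
\end{proof}

\subsection{The group schemes $J_0$ and $J_1$}
From now on fix $d\geq2$, an even integer $f>d$, and $q=p^f$. The ring $\operatorname{End}(E_k)/p$ contains $\FF_{p^2}$, which acts on $H^0(E,\Omega^1)$ and $H^1(E,\cO)$ through its two embeddings in $k$. Put
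\[
J=E[p]\otimes_{\FF_{p^2}}\FF_q\cong E[p]^{f/2}.
\]
For a finite commutative group scheme killed by $p$, the first de Rham cohomology of its classifying stack is functorially its Dieudonn\'e module, up to a Frobenius twist. This follows from Mondal's computation of $H^1_{\mathrm{crys}}$ and $H^2_{\mathrm{crys}}$ \cite{Mon21}.

\begin{lemma}\label{BJ}
The complex $\cH(BJ)$ degenerates. Its Hodge cohomology ring is generated by classes of degrees $1$ and $2$, on each of which $\FF_q^\times$ acts by a character $\lambda\mapsto\lambda^{p^u}$.
\end{lemma}

\begin{proof}
Let $E'=E^{f/2}$. The map $BJ\to BE'$ has fibre $E'/J\cong E'$. The Hodge cohomology of $BE'$ is the symmetric algebra on $\Hdg^1(E')$, placed in degree $2$, so it consists of permanent cycles. It follows that $\Hdg^1(BJ)$ injects into $\Hdg^1(E')$. Since $\dim H^1_{\dR}(BJ)=f=\dim\Hdg^1(E')$, this injection is bijective and $\Hdg^1(BJ)$ consists of permanent cycles. By Leray--Hirsch, $\Hdg^1(BJ)$ and $\Hdg^2(BE')$ generate the ring. Finally, $\FF_q$ acts on both spaces through a ring map $\FF_q\to\operatorname{End}(E')/p$.
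\end{proof}

Thus $H^1_{\dR}(BJ)$ has a basis $v^{(u)}$, $u\in\mathbb Z/f$, where $\lambda\in\FF_q$ acts on $v^{(u)}$ by $\lambda^{p^u}$, and the weights are alternately $0$ and $1$. Twisting the $\FF_q$-action by Frobenius shifts $u$. We obtain two group schemes $J_0,J_1$ with $\FF_q$-action such that, for $J_\epsilon$,
\[
\text{the weight of }v^{(u)}\text{ is }u+\epsilon \bmod 2.
\]
The two Dieudonn\'e operators send a basis vector of weight $0$ to non-zero multiples of its two neighbours, and kill the vectors of weight $1$. After rescaling the basis, all these coefficients equal $1$. So $J_0$ and $J_1$, with their $\FF_q$-actions, are rational.

The vector $v^{(0)}$ defines a quotient $\delta\colon J_1\to\alpha_p$ and a subgroup $\alpha_p\subset J_0$. On both copies of $\alpha_p$, the element $\lambda$ acts by $\lambda^{1/p}$. Let $\pi\colon J_1\to J_0$ be the composite, which is rational and $\FF_q$-linear. We scale the bases so that
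\begin{equation}\label{pi}
\cl(\delta)=v^{(0)},\qquad \pi^*v^{(0)}=v^{(0)},\qquad \pi^*v^{(u)}=0\quad(u\neq0).
\end{equation}
Note that $\pi^*$ raises the weight by one.

\section{Stacks with one prescribed differential}\label{sec:blocks}

Fix $N$ with $p^N>d$. Let $b=(n,i,j)$ be a type with $i\geq0$ and $1\leq n\leq j+1$, whose degree $m=i+j$ satisfies $1\leq m<d$. Call $b$ an \emph{edge type} if $n=j+1$, that is, if the target is $E_n^{m+1,0}$. Put $l=\min(n,j)$. Then $n=l+1$ for edge types, and $n=l$ otherwise.

\subsection{The stacks $B\Pi_b$ and $Q_b$}

\begin{construction}\label{groups}
We define group schemes $V_1,\dots,V_m$ by listing their coordinates, which we call \emph{letters}.
\begin{itemize}
\item For $1\leq s\leq l$, the letters of $V_s$ are $x_s\in J_0$, $y_s\in J_1$ and, if $s<l$, also $z_s\in J_0$.
\item For $\max(l,1)<s\leq m$, there is a single letter $y_s$. If $l\geq1$, exactly $i$ of these letters lie in $J_1$ and the others lie in $J_0$. If $l=0$, they all lie in $J_1$, and $V_1$ is trivial.
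\end{itemize}
For an edge type, every $y_s$ lies in $J_1$. A letter $x$ gives de Rham classes $x^{(u)}$.

Let $W_N(\FF_q)^l$ act on $\prod V_s$ through its quotient $\FF_q^l$, by
\[
x_s\longmapsto x_s+\lambda_s\pi(y_s)+\lambda_{s+1}z_s,
\]
where the last term is omitted for $s=l$. For $2\leq t\leq l$, let $\nu_t\in\FF_q^\times$ multiply $z_{t-1}$ by $\nu_t$, and multiply $x_t$ and $z_t$ by $\nu_t^{-1}$. Letters that are not mentioned are fixed. Conjugation by $\nu_t$ multiplies $\lambda_t$ by $\nu_t^{-1}$. Using Teichm\"uller lifts, we get an action of
\[
G_b^\circ=W_N(\FF_q)^l\rtimes(\FF_q^\times)^{l-1},
\]
which is understood to be trivial for $l=0$. If $m\geq2$, let $\tau\in T=\FF_q^\times$ multiply $V_1$ by $\tau$ and $V_2$ by $\tau^{-1}$. If $m=1$, let $T=1$. Put
\[
G_b=G_b^\circ\times T,\qquad K_b=pW_N(\FF_q)^l .
\]
The coordinate $\lambda_1$ is a homomorphism $G_b\to k$. Finally, let $T'\subset(\FF_q^\times)^{m-1}$ be the kernel of the product map, scaling the factors $V_2,\dots,V_m$. Put
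\[
\Pi_b=(V_2\times\dots\times V_m)\rtimes T',\qquad \cV_b=H^{m-1}_{\dR}(B\Pi_b)[1-m].
\]
The group $G_b$ acts on both. For $m=1$ we have $\Pi_b=1$ and $\cV_b=k$.
\end{construction}

\begin{construction}\label{base}
Let $Q'_b=A^T\times BV_1$, where $G_b$ permutes the copies of $A$ through $T$. Let $\Delta_b=\sum_{\tau\in T}\pr_\tau^{-1}C$. If $b$ is not an edge type, put $Q_b=Q_b'$. For an edge type, consider
\[
\gamma=\sum_{\tau\in T}\tau^{-1/p}\,\tau^*\pr_1^*w\;-\;\lambda_1^{1/p}\cup\delta(y_1)\ \in H^2([Q'_b/G_b^\circ],\alpha_p),
\]
where the last term is omitted for $l=0$. We have $\tau^*\gamma=\tau^{1/p}\gamma$. Since $|T|$ is prime to $p$, the class $\gamma$ defines a gerbe over $[Q_b'/G_b]$, banded by the twist of $\alpha_p$ by $\tau^{-1/p}$. Let $Q_b\to Q'_b$ be its pullback, with its $G_b$-action and the divisor $\Delta_b$.

The stack $[Q'_b/G_b]$ is the quotient of $A^T$ by $(A[p]^T\times V_1)\rtimes G_b$. By Lemma~\ref{gadget}(1), the gerbe comes from the classifying stack of this group scheme. Its class there is Galois invariant, hence rational, because the cohomology groups involved are $k$-vector spaces with semilinear Galois action. So in all cases $[Q_b/G_b]$ is the quotient of $A^T$ by a rational finite group scheme surjecting onto $G_b$.
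\end{construction}

Say that \emph{invariants lift} for a filtered $G'$-module $\cV$ if $\gr(\cV^{G'})=(\gr\cV)^{G'}$.

\begin{theorem}\label{block}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] The complex $\cH(B\Pi_b)$ degenerates. We have $\Hdg^s(B\Pi_b)=0$ for $0<s<m-1$, and $\Hdg^s(B\Pi_b)^T=0$ for $0<s\leq d$. For both $G_b^\circ$ and $G_b$, invariants lift in $\cV_b$.
\item[\textup{(2)}] The complex $\cH_{G_b}(Q_b,\Delta_b;\cV_b)$ has exactly one non-zero differential of degree $\leq m$. It has type $b$ and rank one. If $m\geq2$, this complex has $\Hdg^{<m}=0$.
\item[\textup{(3)}] If $m\geq2$, then $\cH_{G_b}(Q_b,\Delta_b)$ has no differentials of degree $\leq1$.
\item[\textup{(4)}] We have $[Q_b/K_b]\cong Q_b\times BK_b$, and $\cH(Q_b)$ has no differentials of degree $\leq1$.
\end{enumerate}
\end{theorem}

\subsection{Torus weights}

\begin{proof}[Proof of Theorem~\ref{block}(1)]
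We may assume $m\geq2$. Degeneration follows from Lemma~\ref{BJ}. The Hodge cohomology of $B\Pi_b$ is spanned by the products $v_2\cdots v_m$ of homogeneous classes $v_s\in\Hdg^*(BV_s)$ on which $\FF_q^\times$ acts by one and the same character. If $0<\deg v_s\leq d$, the exponent of this character is a non-empty sum of at most $d$ powers of $p$. As $d<f$, such a sum is not divisible by $q-1$. So in degrees $1,\dots,d$, every $v_s$ has positive degree and $T$ acts non-trivially.

In particular, $\cV_b$ has a basis of monomials with one letter from each of $V_2,\dots,V_m$, all with the same superscript $u$. Invariance under $\nu_2,\nu_3,\dots$ forces, in turn, the letters $y_2,y_3,\dots$. Hence $(\gr\cV_b)^{G_b^\circ}$ is spanned by
\[
\theta^{(u)}=y_2^{(u)}\cdots y_m^{(u)},
\]
and these vectors are $G_b^\circ$-invariant in $\cV_b$. There are no $G_b$-invariants.
\end{proof}

For $m=1$ we put $\theta^{(u)}=1$. For $1\leq t\leq l$, define
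\[
M_t=z_1\cdots z_{t-1}\,x_t\,y_{t+1}\cdots y_m,\qquad R_t=z_1\cdots z_{t-1}\,y_t\cdots y_m .
\]
Write $M_t^{(u)}$ and $R_t^{(u)}$ for the classes in which every letter has superscript $u$. Then $M_t^{(0)}$ has weight $i+l-t$, and $R_t^{(0)}$ has weight $i+l-t+1$.

\begin{lemma}\label{zigzag}
Let $\cM'=\cH_{G_b}(Q'_b,\Delta_b;\cV_b)$. If $m\geq2$, then $\Hdg^{<m}(\cM')=0$. If $l=0$, then $\Hdg^m(\cM')$ consists of permanent cycles. If $l\geq1$, it is spanned by permanent cycles and the class of $M_l^{(0)}$. This class lifts to $H^m(\Fil^i/\Fil^{i+l})$, with boundary
\[
\pm\lambda_1\cup R_1^{(0)}\in H^{m+1}(\Fil^{i+l}\cM'),
\]
and this boundary has non-zero image in $E_1^{i+l,j-l+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{gadget}(3), the first logarithmic de Rham cohomology of $(Q_b',\Delta_b)$ is
\[
\cV'=\bigl(H^1_{\dR}(A)\otimes k[T]\bigr)\oplus H^1_{\dR}(BV_1),
\]
and there are no differentials of degree $\leq 1$. The stack $Q_b'$ has a $G_b$-fixed point outside $\Delta_b$. So Lemma~\ref{formal} gives an $(m+1)$-equivalence
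\[
R\Gamma(G_b,\cV_b)\oplus R\Gamma(G_b,\cV'[-1]\otimes\cV_b)\longrightarrow\cM'.
\]
The first summand vanishes for $m\geq2$, because $\cV_b^T=0$. For $m=1$ it is purely of weight zero, hence degenerates. It remains to study the $G_b$-invariants of $\gr(\cV'\otimes\cV_b)$.

The invariants involving $H^1_{\dR}(A)$ are spanned by the $T$-orbit sums of the vectors $\pr_1^*\alpha\otimes\theta^{(u)}$ with $\alpha\in H^1_{\dR}(A)$. These lift.

A monomial with one letter from each of $V_1,\dots,V_m$ is $T$-invariant exactly when all its superscripts agree. It is then $\nu_t$-invariant exactly when it contains precisely one of $z_{t-1}$ and $y_t$. This leaves the $M_t^{(u)}$ and the $R_1^{(u)}$. The latter are $G_b$-invariant. By \eqref{pi},
\begin{equation}\label{chain}
\lambda^*M_t^{(u)}-M_t^{(u)}=\lambda_{t+1}^{p^u}R_{t+1}^{(u)}+
\begin{cases}\lambda_tR_t^{(0)},&u=0,\\0,&u\neq0,\end{cases}
\end{equation}
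where the first term is omitted for $t=l$. The first term preserves the weight and the second raises it. So the remaining invariants of the associated graded are spanned by the $M_l^{(u)}$. For $u\neq0$ these vectors are themselves invariant.

Put $M=\sum_t(-1)^{t-1}M_t^{(0)}$. Its leading term is $\pm M_l^{(0)}$. The sum of the identities \eqref{chain} telescopes to $g^*M-M=\lambda_1(g)R_1^{(0)}$ for $g\in G_b$. The first factor $W_N(\FF_q)$ acts trivially on the associated graded, and this cocycle restricts to a non-zero homomorphism on it. So its class in $E_1$ is non-zero.
\end{proof}

\subsection{Edge types and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{block}(2)--(4)]
First consider $Q'_b$. Statement (4) holds for it, since $K_b$ acts trivially. For (3), the argument of Lemma~\ref{zigzag} with trivial coefficients shows that $\Hdg^1$ is $H^1(G_b,k)\oplus\Hdg^1(A)$ and consists of permanent cycles. If $b$ is not an edge type, then $l=n$, and Lemma~\ref{zigzag} gives (2).

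Now let $b$ be an edge type, and let $\mathcal C$ be the cone of $\cH(Q_b',\Delta_b)\to\cH(Q_b,\Delta_b)$. The fibres of $Q_b\to Q_b'$ are $B\alpha_p$, whose $\Hdg^1$ has one class of weight $0$ and one of weight $1$ \cite[Proposition~4.10]{ABM21}. By the Leray spectral sequence and the transitivity triangle, $\Hdg^{\leq0}(\mathcal C)=0$, and $\Hdg^1(\mathcal C)$ is a sum of two lines of weights $0$ and $1$. The group $G_b$ acts on them by $\tau^{1/p}$ and $\tau$. The same holds without the boundary. Note that $\bar\gamma$ and $\cl(\gamma)$ vanish on $[Q_b/G_b^\circ]$.

For $m\geq2$ the two lines have no $T$-invariants, so (3) follows from the case of $Q_b'$. On $[Q_b'/K_b]$ the class $\gamma$ is pulled back from $A^T$, which gives the product decomposition in (4). Without the boundary, Lemma~\ref{gadget}(2) shows that $\Hdg^2(Q_b')\to\Hdg^2(Q_b)$ has a kernel in both weights $0$ and $1$. So both lines inject into $\Hdg^2(Q_b')$, and $\Hdg^1(Q_b)=\Hdg^1(Q'_b)$. This proves (4).

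For (2), let $\cM=\cH_{G_b}(Q_b,\Delta_b;\cV_b)$. The map $\cM'\to\cM$ is an $m$-equivalence, and there is an exact sequence
\begin{equation}\label{five}
0\to\Hdg^m(\cM')\to\Hdg^m(\cM)\to I_0\oplus I_m\to\Hdg^{m+1}(\cM')\to\Hdg^{m+1}(\cM).
\end{equation}
Here $I_0$ and $I_m$ are the two lines tensored with $\theta^{(-1)}$ and $\theta^{(0)}$. They have weights $0$ and $m$. The class $\bar\gamma\,\theta^{(-1)}$ is non-zero on $A^T$ and dies in $\cM$. So $I_0$ injects into $\Hdg^{m+1}(\cM')$.

Put $\Sigma=\sum_\tau\tau^{-1}\tau^*\pr_1^*\sigma\otimes\theta^{(0)}\in H^{m+1}(\Fil^{m+1})$. It is non-zero in $E_1^{m+1,0}(\cM)$, since pullback of forms along a smooth surjection is injective. By Lemma~\ref{gadget}(3) and \eqref{pi},
\begin{equation}\label{relation}
\cl(\gamma)\,\theta^{(0)}=\Sigma\pm\lambda_1\cup R_1^{(0)}\quad\text{in }H^{m+1}(\Fil^m\cM'),
\end{equation}
where the last term is omitted for $l=0$. The left side dies in $\cM$.

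If $l=0$, then $\Sigma$ vanishes in $H^{m+1}(\Fil^m\cM)$, so it is in the image of $d_1^{m,0}$. By \eqref{five} and Lemma~\ref{zigzag}, the permanent cycles have codimension at most one in $\Hdg^m(\cM)$. So this is the only differential of degree $m$, and it has rank one.

If $l\geq1$, then $i+l=m$, and \eqref{relation} has a non-zero leading term of weight $m$. So $I_m$ also injects, and $\Hdg^m(\cM)=\Hdg^m(\cM')$. In $\cM$, the boundary of the lift of $M_l^{(0)}$ equals $\pm\Sigma$. Hence $M_l^{(0)}$ survives to $E_{l+1}$, where it maps to $\pm\Sigma$. The other classes of degree $m$ are permanent cycles, so $\Sigma$ is not hit earlier. This proves (2).
\end{proof}

\section{Pairs with prescribed Hodge-to-de Rham spectral sequences}\label{sec:pairs}

Let $\mathcal T$ be a finite list of types as in Section~\ref{sec:blocks}, with repetitions allowed. A filtered complex has the differentials \emph{prescribed} by a list if the rank of each differential is the multiplicity of its type in the list. Put
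\[
G=\prod_{b\in\mathcal T}G_b,\qquad K=\prod_{b\in\mathcal T}K_b .
\]
Call a subgroup $G'\subset G$ \emph{small} if $G'\cap K$ has index prime to $p$ in $G'$. Since $p^N>d$, every subgroup of order at most $d$ is small. Call $G'$ \emph{good} if $G'$-invariants lift in every $\cV_b$. Small subgroups are good, because $K$ acts trivially on the $\cV_b$.

\subsection{Cutting down the dimension}

\begin{proposition}\label{slice}
Let $H$ be a finite group scheme with a quotient $H/H_0=G$, acting on a smooth projective variety $Z$. Let $Q=[Z/H_0]$, and let $\Delta\subset Q$ be a $G$-stable simple normal crossing divisor. Let $2\leq e\leq d$, and suppose that $\cH_{G'}(Q)$ has no differentials of degree $<e$ for every small $G'$.

Then there are a smooth projective variety $Y$ of dimension $e$ with a free $G$-action, an equivariant map $\rho\colon Y\to Q$, and smooth $G$-stable divisors $\Xi_1,\dots,\Xi_e$ with sum $\Xi$, such that $\rho^{-1}\Delta+\Xi$ has simple normal crossings and the following hold.
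\begin{enumerate}
\item[\textup{(1)}] Let $S$ be $Q$ or a component of $\Delta$, let $c$ be its codimension, and let $\Delta'$ be a sum of components of $\Delta$ other than $S$. Then
\[
\cH(S,\Delta')\to\cH(\rho^{-1}S,\rho^{-1}\Delta'+\Xi)
\]
is an $(e-c)$-equivalence. For every subgroup $G'$ preserving $S$ and $\Delta'$, the complex $\cH_{G'}(\rho^{-1}S,\rho^{-1}\Delta'+\Xi)$ has $\Hdg^{>e-c}=0$.
\item[\textup{(2)}] For every small $G'$, the complex $\cH_{G'}(Y)$ degenerates.
\item[\textup{(3)}] Each $\cH_G(\Xi_r,\Xi_{>r})$ degenerates, and each component of $\Xi_r$ has small stabilizer.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a complete intersection.} Let $U_0$ be a faithful representation of $H$. Let $U=\operatorname{End}(U_0\oplus k)^{e+1}$, with $H$ acting by left multiplication, and put $\PP=\PP(U\oplus k)$. The action on $\PP$ is free where some component of $U$ is invertible, hence outside codimension $e+1$. Let $H$ act on $\PP^G$ by $(hv)(g)=h\,v(h^{-1}g)$. This action is also free outside codimension $e+1$: it is so for $H_0$, and each element of $H(k)\setminus H_0(k)$ moves a factor.

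Put $P=[(Z\times\PP^G)/H_0]$. Let $P_g$ be the divisor where the $g$-th coordinate lies in $\PP(U)$, and let $P_I=\bigcap_{g\in I}P_g$. Let $L$ be very ample on the projective scheme $(Z\times\PP^G)/H$. Applying Lemma~\ref{bertini} repeatedly on this scheme, we find a $G$-stable complete intersection $X\subset P$ of dimension $e$, cut out by sections of high powers of $L$. It is a smooth projective scheme with free $G$-action, transverse to the strata of $\Delta+\sum P_g$. Put $X_I=X\cap P_I$.

\emph{Step 2: low and high degrees.} Let $S'\subset P$ be a closed stratum of codimension $c\leq e$, and let $\partial$ be a sum of boundary components not containing it. By the conormal triangle and the Koszul resolution, the cone of $\Lambda^i\LL_{(S',\partial)}\to\Omega^i_{S'\cap X}(\log\partial)$ is a finite extension of objects
\[
\Lambda^{i-s}\LL_{(S',\partial)}\otimes L^{-a}[s+t],\qquad 0\leq s\leq i,\quad 0\leq t\leq\dim P-e,\quad a\gg0.
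\]
By Lemma~\ref{vanishing}, these have no $H^j$ for $i+j<e-c$. So $\cH(S',\partial)\to\cH(S'\cap X,\partial)$ is an $(e-c)$-equivalence. The same estimate holds for Hodge cohomology twisted by $\cO(-\partial)$.

Suppose that $\partial$ contains some $P_g$. We have $\Omega^1_\PP(\log\PP(U))\cong\cO(-1)^{\dim\PP}$. So the twisted Hodge cohomology of $S'$ vanishes in degrees $<\dim\PP$. It follows that the twisted Hodge cohomology of $S'\cap X$ vanishes in degrees $<e-c$. The same then holds for the quotient of $S'\cap X$ by any $G'$ preserving $S'$ and $\partial$. By Serre duality on this quotient,
\begin{equation}\label{upper}
\Hdg^{>e-c}\bigl(\cH_{G'}(S'\cap X,\partial)\bigr)=0.
\end{equation}
Since $\cH(\PP,\PP(U))=k$, this proves (1) with $(X,\sum X_g)$ in place of $(Y,\Xi)$. In particular, $X$ is connected.

\emph{Step 3: degeneration on the $X_I$.} Let $G'$ be small and preserve $I$. We claim that
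\begin{equation}\label{strata}
\cH_{G'}(X_I)\quad\text{and}\quad\cH_{G'}\Bigl(X_I,\sum_{g\notin I}X_g\Bigr)\quad\text{degenerate.}
\end{equation}
The Hodge cohomology of $P_I$ is free over that of $Q$ on a set of monomials in the hyperplane classes $h_g$. With poles along the $P_g$ for $g\notin I$, the same holds, using only the $h_g$ with $g\in I$. The group $G'$ permutes these monomials. A monomial $\prod h_g^{a_g}$ is the top Chern class of $\bigoplus\cO_g(1)^{\oplus a_g}$, a bundle that is equivariant for its stabilizer. By Shapiro's lemma, the two complexes attached to $P_I$ are therefore direct sums of complexes $\cH_{G''}(Q)\langle a\rangle$ with $G''\subset G'$.

By the hypothesis and Step 2, the complexes in \eqref{strata} have no differentials of degree $<\dim X_I$. The remaining differentials vanish by Recall~\ref{standard}(d) if there are no poles, and by \eqref{upper} otherwise.

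\emph{Step 4: separating the components.} Let $Y\to X$ be obtained by blowing up the disjoint strict transforms of the $X_I$ with $|I|=r$, for $r=e,\dots,1$ in this order. Let $\Xi_I$ be the resulting divisor over $X_I$, and put $\Xi_r=\coprod_{|I|=r}\Xi_I$. Then (1) follows from Step 2 and Recall~\ref{standard}(b).

The centre over $X_I$ is the analogous blow-up $\widehat X_I$ of $X_I$, whose own centres are the $\widehat X_{I'}$ with $I'\supsetneq I$. By \eqref{strata}, Recall~\ref{standard}(c) and descending induction on $|I|$, the complex $\cH_{G'}(\widehat X_I)$ degenerates for every small $G'$ preserving $I$. The case $I=\emptyset$ is (2).

The stabilizer of a non-empty $I$ acts freely on $I$. So its order is at most $|I|\leq d$, and it is small. The divisor $\Xi_I$ is obtained from the projectivized normal bundle of $\widehat X_I$ by blowing up the coordinate subbundles in order of increasing dimension. Each centre is a disjoint union of varieties of the same kind, of smaller rank. The divisor $\Xi_{>|I|}$ on $\Xi_I$ is pulled back from the boundary of $\widehat X_I$. So induction on the rank, together with Recall~\ref{standard}(b) and (c), reduces (3) to the second half of \eqref{strata}.
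\end{proof}

\subsection{Induction on the degree}

\begin{theorem}\label{tower}
For each $2\leq m\leq d$, there is a smooth projective variety $Y_m$ of dimension $m$ with a free $G$-action and an ordered normal crossing sum $D=\sum D_a$ of smooth $G$-stable divisors, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] The differentials of $\cH_G(Y_m,D)$ are prescribed by the types in $\mathcal T$ of degree $<m$.
\item[\textup{(2)}] For $b\in\mathcal T$ with $\deg b\geq m$, the complex $\cH_G(Y_m,D;\cV_b)$ has exactly one non-zero differential of degree $\leq\deg b$. It has type $b$ and rank one.
\item[\textup{(3)}] For every small $G'$, the complex $\cH_{G'}(Y_m)$ degenerates.
\item[\textup{(4)}] Each $\cH_G(D_a,D_{>a})$ degenerates, and each component of $D_a$ has good stabilizer.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The case $m=2$.} Let $(Q,\Delta)=\prod_b(Q_b,\Delta_b)$. By Theorem~\ref{block}(2), (3) and the K\"unneth formula, this pair satisfies (2), and it satisfies (1) in degrees $\leq1$. For small $G'$, the complex $\cH_{G'}(Q)$ is a summand of $\cH_{G'\cap K}(Q)$. The latter has no differentials of degree $\leq1$, by Theorem~\ref{block}(4).

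Apply Proposition~\ref{slice} with $e=2$, and let $Y_2$ be the blow-up of the nodes of $\rho^{-1}\Delta$. Take as the $D_a$ the strict transform of $\rho^{-1}\Delta$, the exceptional divisor, $\Xi_1$ and $\Xi_2$. Properties (1)--(3) follow from the proposition, Lemma~\ref{formal} and Recall~\ref{standard}.

The logarithmic spectral sequence of a projective curve always degenerates. By Proposition~\ref{slice}(1), the preimage of a component of $\Delta$ is connected. So its stabilizer has the form $G_b^\circ\times\prod_{b'\neq b}G_{b'}$, which is good by Theorem~\ref{block}(1). The exceptional curves have trivial stabilizers, and the components of $\Xi$ have small stabilizers. This proves (4).

\emph{From $m$ to $m+1$.} Let $\Pi=\prod_{\deg b=m}\Pi_b$ and $Q=Y_m\times B\Pi$. For small $G'$, the complex $\cH_{G'}(Q)$ is a summand of $\cH_{G'\cap K}(Y_m)\otimes\cH(B\Pi)$, so it degenerates. Let $Y_{m+1}$ be given by Proposition~\ref{slice} with $\Delta=D$ and $e=m+1$. List first the divisors $\rho^{-1}D_a$, and then $\Xi_1,\dots,\Xi_{m+1}$. The proposition gives (3), and it gives (4) for the $\Xi_r$.

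For (1), we have
\[
\cH_G(Q,D)=\cH_G(Y_m,D)\oplus\cH_G\bigl(Y_m,D;\widetilde\cH(B\Pi)\bigr).
\]
Lemma~\ref{formal}(3) gives an $m$-equivalence $\bigoplus_{\deg b=m}\cV_b\to\widetilde\cH(B\Pi)$. The group $\Hdg^m$ of its cone is $\Hdg^m(B\Pi)$, which has no $G$-invariants by Theorem~\ref{block}(1). Hence
\[
\bigoplus_{\deg b=m}\cH_G(Y_m,D;\cV_b)\to\cH_G\bigl(Y_m,D;\widetilde\cH(B\Pi)\bigr)
\]
is an $(m+1)$-equivalence. By induction, $\cH_G(Q,D)$ has the prescribed differentials in degrees $\leq m$. By Proposition~\ref{slice}(1), the new pair has the same differentials in these degrees, and none in higher degrees.

For (2), let $\deg b>m$. Passing from $Y_m$ to $Q$ adds the summand $\cH_G(Y_m,D;\widetilde\cH(B\Pi)\otimes\cV_b)$. Its Hodge cohomology vanishes in degrees $<\deg b$. In degree $\deg b$ it is $(\Hdg^1(B\Pi)\otimes\gr\cV_b)^G$. This is zero, because $G_b$ acts trivially on $\Pi$ and has no invariants in $\gr\cV_b$. Now apply Proposition~\ref{slice}(1) and Lemma~\ref{formal}.

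It remains to prove (4) for $\rho^{-1}D_a$. By Proposition~\ref{slice}(1), its components correspond to those of $D_a$, and it is enough to show that $\cH_G(D_a\times B\Pi,D_{>a})$ has no differentials of degree $<m$. The summand $\cH_G(D_a,D_{>a})$ degenerates by induction. The other summand has $\Hdg^{<m-1}=0$. Its $\Hdg^{m-1}$ is a sum of spaces $(\gr\cV_b)^{G'}$, where $G'$ is the stabilizer of a component of $D_a$. These consist of permanent cycles, because $G'$ is good.
\end{proof}

\section{Smooth projective varieties with prescribed Hodge-to-de Rham spectral sequences}\label{sec:varieties}

Let $Y$ be a rational smooth projective variety of dimension $d\geq 2$. Let $D=D_1+\dots+D_r$ be a normal crossing sum of rational smooth divisors, with $r\geq1$.

\subsection{An inseparable quotient}

\begin{construction}\label{stack}
Let $\ell$ be prime to $p$. Let $\cZ\to Y$ be the stack of $\ell$-th roots of $D_1,\dots,D_r$, and let $\cZ_a$ be the reduced preimage of $D_a$. Let $t$ be a local equation of $\sum\cZ_a$. Frobenius presents $\cZ^{(1)}$ as the quotient of $\cZ$ by the groupoid $\cZ\times_{\cZ^{(1)}}\cZ$. Let $\mathcal I$ be the ideal of its diagonal, and adjoin $t^{-p}\mathcal I$ to its structure sheaf. The result does not depend on $t$.

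Locally, $Y$ is \'etale over $\mathbb A^d$, with $D$ given by the first $c$ coordinates. Then $\cZ$ is pulled back from $[\mathbb A^d/\mu_\ell^c]$, with coordinates $x_1,\dots,x_d$ and $t=x_1\cdots x_c$. The new algebra is $\cO[\zeta_1,\dots,\zeta_d]/(\zeta_s^p)$, where $\zeta_s=(1\otimes x_s-x_s\otimes1)/t^p$. It defines the groupoid of the action
\[
x_s\longmapsto x_s+t^p\zeta_s
\]
of $\alpha_p^d$. So we obtain a finite flat groupoid on $\cZ$. Let $\cX$ be its quotient. There are maps
\[
\cZ\to\cX\to\cZ^{(1)}\to Y^{(1)}.
\]
The stack $\cX$ is smooth and proper, with local model $[\mathbb A^d/(\alpha_p^d\rtimes\mu_\ell^c)]$. The map to $Y^{(1)}$ is an isomorphism off the boundary. Each $\cZ_a$ is invariant and descends to a smooth divisor $\cD_a$, and $\cD=\sum\cD_a$ has normal crossings.
\end{construction}

\begin{proposition}\label{split}
For large $\ell$, the following hold.
\begin{enumerate}
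\item[\textup{(1)}] The maps $\cH(\cD_a,\cD_{>a})\to\cH(\cZ_a,\cZ_{>a})\leftarrow\cH(D_a,D_{>a})$ are $d$-equivalences.
\item[\textup{(2)}] The map $\cH(Y^{(1)},D^{(1)})\to\cH(\cX,\cD)$ is a $d$-equivalence.
\item[\textup{(3)}] There is a $d$-equivalence $\cH(Y^{(1)},D^{(1)})\oplus\cH(\cD_1,\cD_{>1})\langle1\rangle\to\cH(\cX,\cD_{>1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), flat base change reduces us to the local model with $c\geq1$. There it is enough to prove bijectivity on $H^j(\Lambda^i\LL)$ for $i,j\leq d$. Grade everything by $\mathbb Z^c$. For $s\leq c$, let $\deg x_s$ be the $s$-th unit vector, and for $s>c$ let $\deg x_s=0$. Then
\[
\deg\zeta_s=\deg x_s-p(1,\dots,1)
\]
has all coordinates in $[-p,-1]$. Taking $\mu_\ell^c$-invariants selects the degrees in $\ell\mathbb Z^c$.

The transitivity triangle for $[\mathbb A^d/\alpha_p^d]\to B\alpha_p^d$ filters the complex $\Lambda^i\LL$, with poles along $\cD$, by the objects
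\[
\Omega^{i_1}_{\mathbb A^d}(\log t)\otimes\Lambda^{i_2}\langle\zeta_s^p\rangle\otimes\operatorname{Sym}^{i_3}\langle d\zeta_s\rangle[-i_3],\qquad i_1+i_2+i_3=i.
\]
Their cohomology is computed by cobar complexes, whose terms involve the further factors $\cO(\alpha_p^d)^{\otimes n}$. Every term is a free $k[x]$-module on generators whose degrees have all coordinates $\leq0$. For $i,n\leq d$, these coordinates are bounded below in terms of $p$ and $d$. Choose $\ell$ so that they are all $>-\ell$.

Let $\chi\in\ell\mathbb Z^c$. If $\chi$ has a negative coordinate, the terms with $n\leq d$ vanish in degree $\chi$, and so does $H^j$ for $j\leq d$. If $\chi\geq0$, then inverting $t$ changes no term in degree $\chi$. Thus, for $j\leq d$, the group $H^j(\Lambda^i\LL)$ is the part of degree $\geq0$ of $H^j(\mathbb G_m^c\times\mathbb A^{d-c},\Omega^i)$. This part is the module of logarithmic $i$-forms for $j=0$, and it is zero for $j>0$. This proves (2).

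On the divisor $x_1=0$ the action of $\alpha_p^d$ is trivial. So the local model of $\cD_a$ is $[(\mathbb A^{d-1}\times B\alpha_p^d)/\mu_\ell^c]$. The first factor $\mu_\ell$ acts trivially on $\mathbb A^{d-1}$. For $i,j\leq d$ and $(i,j)\neq(0,0)$, it acts on $H^j(B\alpha_p^d,\Lambda^i\LL)$ with exponents strictly between $-\ell$ and $0$, as the normalized cobar complex shows. This proves (1) for the first map. The second map is an equivalence, since the $\mu_\ell$-invariant forms are the forms in the $\ell$-th powers of the coordinates.

The divisor $D_a^{(1)}$ pulls back to $p\ell\,\cD_a$. So on every smooth chart of $\cX$, logarithmic forms on $Y^{(1)}$ pull back to regular forms. Hence the map in (2) factors through $\cH(\cX,\cD_{>1})$. Combine this factorization with the first map of the residue triangle for $\cD_1$. The resulting map has the same cone as the map in (2), which proves (3).
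\end{proof}

\subsection{Approximation without a new hyperplane class}
Slicing a projective bundle over $\cX$, as in \cite{KV04,ABM21}, would reintroduce the multiples by a hyperplane class. We slice an affine cover instead.

\begin{proposition}\label{approx}
There are a rational smooth projective scheme $X$ and a finite flat map $\varphi\colon X\to\cX$ such that the $\varphi^{-1}\cD_a$ are smooth with normal crossings, and
\[
\cH(\cX,\cD_{>1})\to\cH(X,\varphi^{-1}\cD_{>1}),\qquad
\cH(\cD_a,\cD_{>a})\to\cH(\varphi^{-1}\cD_a,\varphi^{-1}\cD_{>a})
\]
are a $d$-equivalence and a $(d-1)$-equivalence, respectively.
\end{proposition}

\begin{proof}
The Deligne--Mumford quotient stack $\cZ$ has projective coarse space, so it has a finite flat cover by a projective scheme \cite[Theorem~1]{KV04}. Thus Lemma~\ref{vanishing} applies to $\cX$ and the $\cD_a$. Let $L$ be a sufficiently high power of an ample line bundle on $Y^{(1)}$. By a \emph{fixed} sheaf we mean one from a finite list that does not depend on this power.

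\emph{Step 1: a family of finite covers.} Let $\cE_1$ be the sum of $d+1$ copies of the direct image of $\cO_\cZ$ on $\cX$. At a point of $\cD$, each copy is the regular representation of $\alpha_p^d$, in which a general vector has trivial stabilizer. Let $\cE_2=\bigoplus_a\cO(p\cD_a)^{\oplus(d+1)}$. Let $\cA$ be the total space of $(\cE_1\oplus\cE_2)\otimes L$, with coordinates $v$ on the first part and $u_\iota$ on the line bundle summands $\mathcal L_\iota$ of $\cE_2$.

Let $\cA'\subset\cA$ be the open substack where, for every $a$, at least one of the $d+1$ coordinates attached to $\cD_a$ is non-zero. Its stabilizers lie in $\alpha_p^d$. So they are trivial on an open substack $\cA''\subset\cA'$ whose complement in $\cA'$ has codimension $>d$.

Fix a power $\kappa>d\ell$ of $p$. Put
\[
\cE'=(\cE_1\otimes L)^{(\kappa)}\oplus\bigoplus_\iota(\mathcal L_\iota\otimes L)^{\kappa\ell},\qquad
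\Phi=\bigl(v^{(\kappa)},(u_\iota^{\kappa\ell})\bigr)\in H^0(\cA,\cE'),
\]
where $(\kappa)$ denotes pullback by a power of the absolute Frobenius. The absolute Frobenius of $\cX$ factors through $\cZ^{(1)}$, so $\cE'$ is pulled back from $\cZ^{(1)}$. Locally on $Y^{(1)}$, it is therefore a sum of characters of $\mu_\ell^c$.

Let $\Psi\subset H^0(\cA,\cE')$ be the space of sections of degree $<\kappa$ along the fibres. At a point of $\cA'$, each character of $\mu_\ell^c$ is trivialized by a monomial of degree $<d\ell$ in the $u_\iota$. The local sections of degree $<\kappa$ form a sum of fixed coherent sheaves on $Y^{(1)}$ twisted by positive powers of $L$, and we may assume these are globally generated. So $\Psi$ generates $\cE'$ on $\cA'$.

Let $\cU\subset\cA\times\Psi$ be the universal zero locus $\Phi+\psi=0$. The leading terms of its equations are pure powers of the coordinates. So $\cU$ is finite and flat over $\cX\times\Psi$. The direct image $\cR$ of $\cO_\cU$ on $\cX$ has a finite filtration with graded pieces
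\begin{equation}\label{pieces}
\cF_s\otimes L^{-s}\otimes k[\Psi]\qquad(s\geq0),
\end{equation}
where $\cF_0=\cO$ and the $\cF_s$ are fixed vector bundles.

Over $\cA'$, the stack $\cU$ is an affine bundle. So its part $\cU''$ over $\cA''$ is smooth over $\cX$ and has trivial stabilizers. We claim that $\cU\setminus\cU''$ has codimension $>d$. This is clear over $\cA'$. Now set the $d+1$ coordinates attached to some $\cD_a$ equal to zero. The equations indexed by the other coordinates cut out a stack finite over $\cX\times\Psi$. The remaining $d+1$ equations impose independent conditions on their constant terms, which occur in no other equation. This proves the claim.

\emph{Step 2: a smooth slice.} Give the fibre coordinates of $\cA$ degree $1$, and give the coordinates of $\Psi$ the positive degrees that make the equations homogeneous. Then $\cR=\bigoplus\cR_n$ is graded. Define the twist
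\[
\cU_L=\operatorname{Spec}_\cX\bigoplus_n\cR_n\otimes L^{-n},
\]
which is isomorphic to $\cU$ locally on $Y^{(1)}$. Consider the graded ring $\mathsf R$ with
\[
\mathsf R_a=H^0(\cU_L,L^a)=\bigoplus_nH^0(\cX,\cR_n\otimes L^{a-n}).
\]
By \eqref{pieces} and Lemma~\ref{vanishing}, the summands with $n>a$ vanish, and the summand with $n=a$ is $k[\Psi]_a$. Also, $\mathsf R$ is finite over $k[\Psi]\otimes\bigoplus_aH^0(Y^{(1)},L^a)$. Hence $\Proj\mathsf R$ is projective. It is the disjoint union of the coarse space of $\cU_L$ and the closed subset $\Proj k[\Psi]$. It contains $\cU''_L$ as a smooth open subscheme of dimension $d+\dim\Psi$, whose complement has dimension $<\dim\Psi$.

By Lemma~\ref{bertini}, there are $\dim\Psi$ rational homogeneous elements of $\mathsf R$ that cut out a smooth projective $X\subset\cU_L''$ of dimension $d$, transverse to the strata of $\cD$. Since $X$ misses $\Proj k[\Psi]$, their leading terms form a system of parameters of $k[\Psi]$, and hence a regular sequence on $\cR$. So the degree filtration on $\varphi_*\cO_X$ has as associated graded the quotient of $\bigoplus\cR_n\otimes L^{-n}$ by these leading terms. By \eqref{pieces}, the map $\varphi$ is finite and flat, and $\varphi_*\cO_X/\cO_\cX$ is a finite extension of fixed bundles twisted by negative powers of $L$.

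\emph{Step 3: cohomology.} The scheme $X$ is the zero locus of a regular section on the total space of a vector bundle over $\cX$. So $\LL_\varphi$ is a complex in degrees $-1$ and $0$. Each of its terms is pulled back from a sum of fixed bundles twisted by negative powers of $L$. It follows that, for $i\leq d$, the cone of $\Lambda^i\LL_\cX\to\varphi_*\Lambda^i\LL_X$, with the given poles, is a finite extension of objects
\[
\Lambda^{i'}\LL_\cX\otimes\cF\otimes L^{-a}[s],\qquad i'\leq i,\quad 0\leq s\leq i,\quad a\geq1,
\]
with $\cF$ fixed. By Lemma~\ref{vanishing}, these have no $H^j$ for $i+j<d$. The same argument on $\cD_a$ gives the bound $d-1$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{realization}
Suppose that no $\cH(D_a,D_{>a})$ has a non-zero differential of degree $<d-2$. Then there is a rational smooth projective variety of dimension $d$ whose differentials of degree $<d$ have the same ranks as those of $\cH(Y,D)$.
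\end{theorem}

\begin{proof}
We use induction on $r$; for $r=0$ there is nothing to prove. Let $X$ be as in Proposition~\ref{approx}, with boundary $\varphi^{-1}\cD_2+\dots+\varphi^{-1}\cD_r$. By Propositions~\ref{split}(1) and~\ref{approx}, this boundary again satisfies the hypothesis. Also, $\cH(\cD_1,\cD_{>1})\langle1\rangle$ has no differentials of degree $<d$, and has $\Hdg^0=0$. So by Propositions~\ref{split}(3) and~\ref{approx}, the scheme $X$ is connected, and the new pair has the same ranks in degrees $<d$ as $(Y^{(1)},D^{(1)})\cong(Y,D)$. It has $r-1$ boundary divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (1) and (2) are clearly necessary, and (3) is necessary by Recall~\ref{standard}(d).

Conversely, suppose that they hold. It suffices to construct the variety over $\FF_p$. If $d=1$, all $r_n^{i,j}$ vanish and we take $\PP^1$. Otherwise, let $\mathcal T$ contain each type $(n,i,j)$ of degree $<d$ with multiplicity $r_n^{i,j}$. By (1) and (2), these types satisfy the assumptions of Section~\ref{sec:blocks}. By Theorem~\ref{tower}, the pair $(Y_d/G,\sum D_a/G)$ has the differentials prescribed by $\mathcal T$, and it satisfies the hypothesis of Theorem~\ref{realization}. We obtain a smooth projective variety of dimension $d$ with the required ranks in degrees $<d$. Serre duality exchanges the degrees $m$ and $2d-1-m$. So by (3), the variety has the required ranks in all degrees.
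\end{proof}

\end{document}
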